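\documentclass[10pt,twoside,a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}
\numberwithin{equation}{section}

\title[A short proof for the stochastic pseudomonotone obstacle problem]
{Stochastic pseudomonotone obstacle problem: a short proof of well-posedness $\&$ Lewy-Stampacchia's inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sapountzoglou, Tahraoui, Vallet and Zimmermann proved well-posedness and Lewy-Stampacchia's inequalities for a parabolic obstacle problem with a pseudomonotone Leray-Lions operator and multiplicative noise. We give a short proof of their theorem under the same assumptions. It uses one sequence of monotone equations, in which the coefficient is delayed in time and the penalty satisfies Lewy-Stampacchia's inequalities by construction. One $L^1$ comparison estimate then gives the strong convergence of this sequence, the constraint and uniqueness. The whole argument takes place on the given probability space.
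\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Functional spaces and stochastic framework}
Throughout, $D\subset\R^d$ is a bounded Lipschitz domain, $T>0$, $\max(1,\frac{2d}{d+2})<p<\infty$ and $p'=\frac p{p-1}$. We set $H=L^2(D)$ and $V=W^{1,p}_0(D)$, with $\|v\|_V=\|\nabla v\|_{L^p}$. Then $V\subset H\subset V'$ and the first embedding is compact. The pairing of $V'$ with $V$ is written $\langle\cdot,\cdot\rangle$.

We work on a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$ satisfying the usual conditions. The set $\Omega_T=\Omega\times(0,T)$ carries the predictable $\sigma$-field $\mathcal P_T$, so all elements of Lebesgue spaces over $\Omega_T$ are predictable. Put
\[
\VV=L^p(\Omega_T;V),\qquad \VV'=L^{p'}(\Omega_T;V'),\qquad X_t=\Omega\times(0,t)\times D,\qquad X=X_T .
\]
On $X$ we use the $\sigma$-field $\mathcal P_T\otimes\mathcal B(D)$ and the finite measure $d\mathbb P\otimes dt\otimes dx$, which is omitted from integrals.

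The noise is a $Q$-Wiener process $W$ in a Hilbert space $U\supset H$, with $Q^{1/2}(U)=H$. Thus $\int Z\,dW=\sum_k\int Z(\mathfrak e_k)\,d\beta^k$ for an orthonormal basis $(\mathfrak e_k)$ of $H$ and independent $(\mathcal F_t)$-Brownian motions $\beta^k$. We identify a Hilbert-Schmidt operator $Z$ on $H$ with $(Z(\mathfrak e_k))_k\in L^2(D;\ell^2)$.

We call $z\in\VV\cap L^2(X)$ an \textit{It\^o process} if, for some $z_0\in L^2(\Omega,\mathcal F_0;H)$, $Y\in\VV'$ and $Z\in L^2(X;\ell^2)$,
\begin{equation}\label{process}
z(t)=z_0-\int_0^tY\,ds+\int_0^tZ\,dW\quad\text{in $V'$, a.e. in }\Omega_T .
\end{equation}
We abbreviate this as $dz+Y\,dt=Z\,dW$, $z(0)=z_0$.

For $\mu\in V'$, the notation $\mu\ge0$ means that $\langle\mu,\varphi\rangle\geq0$ for all $0\le\varphi\in V$. For $\mu\in\VV'$, it means that $\E\int_0^T\langle\mu,\varphi\rangle\,dt\ge0$ for all $0\le\varphi\in\VV$. The latter is equivalent to $\mu(\omega,t)\ge0$ a.e.: test with $\one_B\varphi$, where $B\in\mathcal P_T$ and $\varphi$ runs through a countable dense subset of the positive cone of $V$.

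\subsection{The obstacle problem and its dual estimates}
Given an obstacle $\psi$, one looks for a process $u$ vanishing on $\partial D$ and a multiplier $\rho$ such that
\begin{equation}\label{P}
\begin{cases}
du-\Div a(u,\nabla u)\,dt+\rho\,dt=f\,dt+G(u)\,dW,\qquad u(0)=u_0,\\
u\ge\psi,\qquad-\rho\ge0,\qquad\E\int_0^T\langle\rho,u-\psi\rangle\,dt=0 .
\end{cases}
\end{equation}
Suppose that the defect of the obstacle,
\begin{equation}\label{h}
h:=f-\partial_t\Big(\psi-\int_0^\cdot G(\psi)\,dW\Big)+\Div a(\psi,\nabla\psi),
\end{equation}
is a difference $h^+-h^-$ of non-negative elements of $\VV'$. Lewy-Stampacchia's inequalities then read
\begin{equation}\label{LS}
0\le-\rho\le h^-\quad\text{in }\VV'.
\end{equation}

\subsection{State of the art}
Estimates of type \eqref{LS} originate in \cite{LS}. For deterministic parabolic problems, see \cite{Donati} in the monotone case and \cite{GMTV} in the pseudomonotone case. Stochastic obstacle problems are studied, among others, in \cite{HP,DMZ}, and \eqref{LS} was obtained for stochastic T-monotone problems in \cite{TV}.

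The theorem reproved here is due to Sapountzoglou, Tahraoui, Vallet and Zimmermann \cite{STVZ}, and theirs is the only proof we know. It has three nested limits: a higher order perturbation is removed, then a penalization, then a regularization of $h^-$. The first and the third limit each require tightness, a Skorokhod representation, the reconstruction of the stochastic integral and the Gy\"ongy-Krylov argument. The upper bound in \eqref{LS} needs a separate estimate.

Compactness of laws is also the usual route for related equations without an obstacle \cite{VZ,RSZ,BT}. Direct constructions exist for operators that are linear in the gradient \cite{HZ} and, through $L^1$ estimates, for porous media equations \cite{DGG}. For reflection in a ball of $H$, the penalized solutions are shown to be a Cauchy sequence in \cite{LLZ}. That work uses a local monotonicity condition, which is not assumed here.

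\subsection{Our aim}
We prove the same theorem with one limit and no change of probability space. We solve
\begin{equation}\label{Pn}
\begin{cases}
du_n-\Div a(v_n,\nabla u_n)\,dt+\rho_n\,dt=f\,dt+G(u_n)\,dW,\qquad u_n(0)=u_0,\\
v_n(t)=u_n(t-T/n),\qquad\rho_n=-\theta_n(u_n-\psi)\,h^-,
\end{cases}
\end{equation}
where $v_n=0$ on $[0,T/n]$ and $\theta_n(r)=\min\{1,(1-nr)^+\}$. Because of the delay, only monotone equations have to be solved. Because $0\le\theta_n\le1$, each $\rho_n$ satisfies \eqref{LS}.

The work lies in the strong convergence of $(u_n)$, which comes from comparing $u_n$ with $u_m$ in $L^1$. The delay creates an error on a set of small measure. The obvious bound for it involves $|\nabla u_n|^p$, which is not known to be uniformly integrable. However, coercivity gives the diagonal terms of this error a favourable sign, up to uniformly integrable terms. Each remaining term is a function of index $n$ times a function of index $m$, and its integral vanishes if we let $m\to\infty$ first and $n\to\infty$ afterwards. This observation, Proposition \ref{comparison}, is what replaces stochastic compactness.

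The other ingredients are borrowed. Bounded penalization is classical, see \cite[Ch.~IV]{KS} and \cite{LoR}; it was applied to nonlinear parabolic problems by Palmeri \cite{Palmeri}. Small delays go back to Tonelli, see \cite{BM} for stochastic equations. Our test functions are those of Yamada and Watanabe \cite{YW}, and similar ones serve for quasilinear elliptic problems in \cite{CM}. Iterated weak limits are a familiar device, used for instance in \cite{LLZ}. From \cite{STVZ} we keep the $L^1$ approach to uniqueness, and the idea of reading the complementarity condition off a weighted energy inequality by Minty's trick.

\subsection{Assumptions and notations}
\begin{itemize}
\item[H$_1$:] $u_0\in L^2(\Omega,\mathcal F_0;H)$.
\item[H$_2$:] $a:D\times\R\times\R^d\to\R^d$ is a Carath\'eodory function, whose variable $x$ is omitted. There are $\bar\alpha>0$, $\bar\gamma,C_a\ge0$, $0<q<p$, $\bar h\in L^1(D)$ and non-negative $\bar k,l\in L^{p'}(D)$ such that, a.e. in $D$ and for all $\lambda,\lambda'\in\R$, $\xi,\xi'\in\R^d$,
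\begin{align}
(a(\lambda,\xi)-a(\lambda,\xi'))\cdot(\xi-\xi')&\ge0,\label{mon}\\
a(\lambda,\xi)\cdot\xi&\ge\bar\alpha|\xi|^p-\bar\gamma|\lambda|^q+\bar h,\label{coer}\\
|a(\lambda,\xi)|&\le\bar k+C_a(|\lambda|^{p-1}+|\xi|^{p-1}),\label{growth}\\
|a(\lambda,\xi)-a(\lambda',\xi)|&\le(C_a|\xi|^{p-1}+l)\,|\lambda-\lambda'|.\label{lip}
\end{align}
\item[H$_3$:] $G(\omega,t,z)(x)=g(\omega,t,x)+\sigma(\omega,t,x,z(x))$ for $z\in H$. Here $g$ and $\sigma(\cdot,\lambda)$ are measurable maps $X\to\ell^2$, $\|g(\omega,t)\|^2_{L^2(D;\ell^2)}\le C_g$, $\sigma(\cdot,0)=0$ and, a.e. in $X$,
\[
|\sigma(\cdot,\lambda)-\sigma(\cdot,\lambda')|^2\le C_\sigma|\lambda-\lambda'|^2\quad\text{for all }\lambda,\lambda'\in\R .
\]
\item[H$_4$:] $\psi$ is an It\^o process with diffusion coefficient $Z=G(\psi)$.
\item[H$_5$:] $f\in\VV'$, and \eqref{h} satisfies $h=h^+-h^-$ with $0\le h^\pm\in\VV'$.
\item[H$_6$:] $u_0\ge\psi(0)$.
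\end{itemize}
These are the assumptions of \cite{STVZ}, except that we do not need their condition H$_{3,3}$ on the Bochner measurability of $\sigma$ in a space of Lipschitz maps.\footnote{In \cite{STVZ} the exponent $q<p$ is tacitly positive. The case $q\le0$ reduces to this one: use \eqref{coer} for $|\lambda|\ge\lambda_0$ and \eqref{lip} for $|\lambda|<\lambda_0$, with $\lambda_0$ small, and modify $\bar\alpha$ and $\bar h$.} We modify the data on a predictable null set so that all conditions stated a.e. in $\Omega_T$ hold everywhere. By H$_4$ and H$_5$,
\begin{equation}\label{psi}
d\psi-\Div a(\psi,\nabla\psi)\,dt+h\,dt=f\,dt+G(\psi)\,dW .
\end{equation}

\subsection{Notion of solution}
\begin{definition}\label{def}
A solution of \eqref{P} is a pair $(u,\rho)\in\VV\times\VV'$ such that $u\in L^2(\Omega;C([0,T];H))$ is predictable, the second line of \eqref{P} holds and, almost surely, for all $t\in[0,T]$,
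\[
u(t)+\int_0^t\big(\rho-\Div a(u,\nabla u)\big)\,ds=u_0+\int_0^tf\,ds+\int_0^tG(u)\,dW .
\]
\end{definition}

\subsection{Main result and outline}
\begin{theorem}[{\cite[Theorem 1.1]{STVZ}}]\label{main}
Assume H$_1$--H$_6$. Then Problem \eqref{P} has exactly one solution $(u,\rho)$, and this solution satisfies \eqref{LS}.
\end{theorem}
Section \ref{S2} solves \eqref{Pn}. Section \ref{S3} contains the comparison estimate and the proof of uniqueness. Section \ref{S4} passes to the limit. No result of \cite{STVZ} is used.

\section{Penalization $\&$ approximate solutions}\label{S2}

\subsection{Classical tools}
We rely on the two basic theorems on monotone stochastic equations, due to Pardoux \cite{Pardoux} and Krylov and Rozovskii \cite{KR}.

\begin{theorem}[{\cite[Theorems 4.2.5 and 4.2.4]{LR}}]\label{classical}
\leavevmode
\begin{itemize}
\item[$i.)$] If $z$ is an It\^o process, the right-hand side of \eqref{process} is adapted and belongs to $L^2(\Omega;C([0,T];H))$. We always identify $z$ with it. For all $t\in[0,T]$,
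\begin{equation}\label{energy}
\E\|z(t)\|_H^2+2\,\E\int_0^t\langle Y,z\rangle\,ds=\E\|z_0\|_H^2+\int_{X_t}|Z|^2 .
\end{equation}
\item[$ii.)$] Let $\mathcal A:\Omega_T\times V\to V'$ be $\mathcal P_T\otimes\mathcal B(V)$-measurable, and monotone and hemicontinuous in its last variable. Suppose that, for some $c,C>0$ and $K\in L^1(\Omega_T)$,
\[
\langle\mathcal A(z),z\rangle\ge c\|z\|_V^p-K,\qquad\|\mathcal A(z)\|_{V'}^{p'}\le C\|z\|_V^p+K\qquad(z\in V).
\]
Under H$_1$ and H$_3$, there is a unique It\^o process with $dz+\mathcal A(z)\,dt=G(z)\,dW$ and $z(0)=u_0$.
\end{itemize}
\end{theorem}

The following It\^o formula is also classical \cite{Pardoux}. We recall a proof for convenience.

\begin{lemma}\label{ito}
Let $S\in C^1(\R)$, with $S$ and $S'$ bounded and $S(0)=0$, and let $N(r)=\int_0^rS$. Every It\^o process \eqref{process} satisfies, for all $t\in[0,T]$,
\[
\E\int_DN(z(t))\,dx+\E\int_0^t\langle Y,S(z)\rangle\,ds=\E\int_DN(z_0)\,dx+\frac12\int_{X_t}S'(z)|Z|^2 .
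\]
\end{lemma}
\begin{proof}
Fix $\zeta\in C_c^\infty(D)$ and even mollifiers $J_\eps$. For small $\eps$ and $x\in\operatorname{supp}\zeta$, apply the scalar It\^o formula to $N((J_\eps*z)(t,x))$. Take expectations and integrate against $\zeta(x)\,dx$. As $\eps\to0$, we have $J_\eps*(\zeta S(J_\eps*z))\to\zeta S(z)$ in $\VV$ and $J_\eps*Z\to Z$ in $L^2(X;\ell^2)$. This gives the formula with $\zeta N$, $\zeta S$, $\zeta S'$ in place of $N$, $S$, $S'$. Now take $0\le\zeta_j\le1$ with $|\nabla\zeta_j|\le Cj$ and $\zeta_j=1$ at distance at least $1/j$ from $\partial D$. By Hardy's inequality, $\zeta_jS(z)\to S(z)$ in $\VV$, and the claim follows.
\end{proof}

\subsection{A bounded penalization}
Since $h^-$ need not be a function, we first define the product in \eqref{Pn}. If $0\le\mu\in V'$ and $\varphi,\chi\in V$ satisfy $|\chi|\le|\varphi|$, then
\begin{equation}\label{dom}
|\langle\mu,\chi\rangle|\le\langle\mu,|\varphi|\rangle\le\|\mu\|_{V'}\|\varphi\|_V .
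\end{equation}

\begin{lemma}\label{penalty}
For $0\le\mu\in V'$ and $y\in V$, there is a unique $\theta_n(y)\mu\in V'$ such that
\begin{equation}\label{product}
\langle\theta_n(y)\mu,\varphi\rangle=\langle\mu,\theta_n(y)\varphi\rangle\quad\text{whenever }\varphi\in V\text{ and }\theta_n(y)\varphi\in V .
\end{equation}
It satisfies $0\le\theta_n(y)\mu\le\mu$ and $\|\theta_n(y)\mu\|_{V'}\le\|\mu\|_{V'}$. The map $y\mapsto-\theta_n(y)\mu$ is monotone, and $(\mu,y)\mapsto\langle\theta_n(y)\mu,\varphi\rangle$ is continuous for each $\varphi\in V$.
\end{lemma}
\begin{proof}
If $\varphi\in V\cap L^\infty(D)$, then $\theta_n(y)\varphi\in V$. By \eqref{dom}, the right-hand side of \eqref{product} extends uniquely from this dense subspace to a functional on $V$ of norm at most $\|\mu\|_{V'}$.

Let $T_k$ be the truncation at heights $\pm k$, so that $T_k\varphi\to\varphi$ in $V$. If $\theta_n(y)\varphi\in V$, then \eqref{dom} gives $\langle\mu,\theta_n(y)(\varphi-T_k\varphi)\rangle\to0$, which proves \eqref{product}. Testing with $T_k\varphi$ for $\varphi\ge0$, and letting $k\to\infty$, yields $0\le\theta_n(y)\mu\le\mu$. Monotonicity follows in the same way from $(\theta_n(y)-\theta_n(y'))T_k(y-y')\le0$. Finally, for bounded $\varphi$, \eqref{dom} gives
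\[
|\langle\theta_n(y)\mu-\theta_n(y')\mu',\varphi\rangle|\le\|\mu-\mu'\|_{V'}\|\theta_n(y)\varphi\|_V+n\|\varphi\|_{L^\infty}\|\mu'\|_{V'}\|y-y'\|_V .
\]
This proves the continuity for bounded $\varphi$, and the norm bound extends it to all $\varphi\in V$.
\end{proof}

\subsection{Existence and \textit{a priori} estimates}
\begin{prop}\label{approx}
For every $n\geq1$, Problem \eqref{Pn} is solved by an It\^o process $u_n$, and $0\le-\rho_n\le h^-$. Moreover:
\begin{itemize}
\item[$i.)$] $(u_n)$ and $(v_n)$ are bounded in $\VV$, and $\sup_{n,t}\E\|u_n(t)\|_H^2<\infty$;
\item[$ii.)$] $A_n:=a(v_n,\nabla u_n)$ is bounded in $L^{p'}(X)^d$, and $\rho_n$ is bounded in $\VV'$;
\item[$iii.)$] $u_n-v_n\to0$ in $L^1(X)$.
\end{itemize}
\end{prop}
\begin{proof}
\textit{Existence.} For $v\in\VV$, consider
\[
\mathcal A_v(z)=-\Div a(v,\nabla z)-\theta_n(z-\psi)h^--f,\qquad z\in V .
\]
By H$_2$, Lemma \ref{penalty} and Pettis' theorem, $\mathcal A_v$ is measurable, monotone and hemicontinuous, and has the growth required in Theorem \ref{classical}\,$ii.)$. By \eqref{coer} and Young's inequality,
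\begin{equation}\label{coerA}
\langle\mathcal A_v(z),z\rangle\ge\frac{\bar\alpha}2\|z\|_V^p-\bar\gamma\int_D|v|^q\,dx-\|\bar h\|_{L^1}-C\big(\|f\|_{V'}+\|h^-\|_{V'}\big)^{p'},
\end{equation}
with $C$ independent of $n$ and $v$. Let $\Phi(v)$ be the solution given by Theorem \ref{classical}\,$ii.)$. By uniqueness, its restriction to $[0,t]$ depends only on the restriction of $v$ to $[0,t]$.

Put $\tau=T/n$, and let $(\mathcal Dz)(t)=\one_{\{t>\tau\}}z(t-\tau)$; this operator maps $\VV$ to $\VV$. Define $z^0=0$ and $z^{j+1}=\Phi(\mathcal Dz^j)$. By induction, $z^{j+1}=z^j$ on $(0,j\tau)$. Hence $u_n:=z^n$ satisfies $u_n=\Phi(\mathcal Du_n)$, which is \eqref{Pn}. Lemma \ref{penalty} gives $0\le-\rho_n\le h^-$ and $\|\rho_n\|_{\VV'}\le\|h^-\|_{\VV'}$.

\textit{Bounds.} We have $\int_{X_t}|v_n|^q\le\int_{X_t}|u_n|^q$. So \eqref{energy}, \eqref{coerA} and H$_3$ imply
\[
\E\|u_n(t)\|_H^2+\bar\alpha\,\E\int_0^t\|u_n\|_V^p\,ds\le C+2\bar\gamma\int_{X_t}|u_n|^q+2C_\sigma\int_0^t\E\|u_n\|_H^2\,ds .
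\]
Since $q<p$, the inequalities of Young and Poincar\'e absorb the term with $|u_n|^q$. Gronwall's lemma and $\|v_n\|_\VV\le\|u_n\|_\VV$ give $i.)$, and \eqref{growth} gives $ii.)$.

\textit{The delay.} The drift $\mathcal A_{v_n}(u_n)$ is bounded in $\VV'$. For $t>\tau$, H\"older's inequality and It\^o's isometry therefore yield
\[
\E\|u_n(t)-u_n(t-\tau)\|_{V'}\le C(\tau^{1/p}+\tau^{1/2}).
\]
For $t\le\tau$ we have $\E\|u_n(t)\|_{V'}\le C$. Thus $u_n-v_n\to0$ in $L^1(\Omega_T;V')$. As $V\subset H$ is compact, for every $\eps>0$ there is $C_\eps$ with $\|z\|_H\le\eps\|z\|_V+C_\eps\|z\|_{V'}$ on $V$. Together with $i.)$, this proves $iii.)$.
\end{proof}

\section{A comparison estimate $\&$ uniqueness}\label{S3}

\subsection{Comparison of two approximating sequences}
In this subsection, $(u_n,v_n,\rho_n)$ denotes any sequence of the following kind.

\begin{definition}\label{adm}
A sequence $(u_n,v_n,\rho_n)$ in $\VV\times\VV\times\VV'$ is \textit{admissible with limit $u$} if, with $A_n=a(v_n,\nabla u_n)$:
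\begin{itemize}
\item $u_n$ is an It\^o process and $du_n-\Div A_n\,dt+\rho_n\,dt=f\,dt+G(u_n)\,dW$;
\item $u_n\rightharpoonup u$ in $\VV$, $(v_n)$ is bounded in $\VV$, and $u_n-v_n\to0$ in $L^1(X)$;
\item $|\nabla u_n|$ and $|A_n|$ converge weakly in $L^p(X)$ and $L^{p'}(X)$, respectively.
\end{itemize}
\end{definition}

By Proposition \ref{approx}, a subsequence of the solutions of \eqref{Pn} is admissible. So is the constant sequence $(\psi,\psi,h)$, by \eqref{psi}, and so is the constant sequence $(u,u,\rho)$ for any solution of \eqref{P}. For every admissible sequence, \eqref{coer} and $q<p$ give
\begin{equation}\label{kn}
A_n\cdot\nabla u_n\ge-k_n,\quad\text{where }k_n:=\bar\gamma|v_n|^q+|\bar h|\text{ is uniformly integrable on }X .
\end{equation}

For $\eta\in(0,1)$, put $\delta=\eta e^{-2/\eta}$. Since $\int_\delta^\eta\frac\eta r\,dr=2$, we can fix a non-decreasing $S_\eta\in C^1(\R)$ such that
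\begin{equation}\label{S}
S_\eta=0\text{ on }(-\infty,\delta],\qquad S_\eta=1\text{ on }[\eta,\infty),\qquad rS_\eta'(r)\le\eta\text{ for all }r .
\end{equation}

\begin{prop}\label{comparison}
Let $(u_n,v_n,\rho_n)$ and $(\hat u_m,\hat v_m,\hat\rho_m)$ be admissible, the second with limit $\hat u$, and let $u_n(0)\le\hat u_m(0)$ for all $n,m$. Suppose that for each $\eta\in(0,1)$, and all $n,m$ larger than some $n_\eta$,
\begin{equation}\label{sign}
\langle\rho_n-\hat\rho_m,S_\eta(u_n-\hat u_m)\rangle\ge0\quad\text{a.e. in }\Omega_T .
\end{equation}
Then $(u_n-\hat u)^+\to0$ in $L^1(X)$.
\end{prop}
\begin{proof}
Fix $\eta$ and $n,m>n_\eta$. Write $S=S_\eta$, $z=u_n-\hat u_m$ and $\Delta=(A_n-\hat A_m)\cdot\nabla z$. The constants $C$ below do not depend on $\eta$, $n$, $m$ or $t$.

Apply Lemma \ref{ito} to $z$. By \eqref{S} and H$_3$, we have $N(z(0))=0$, $z^+\le N(z)+\eta$ and
\[
S'(z)|G(u_n)-G(\hat u_m)|^2\le C_\sigma S'(z)z^2\le C_\sigma\eta^2 .
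\]
Together with \eqref{sign}, this gives
\begin{equation}\label{L1}
\E\int_Dz^+(t)\,dx\le C\eta-\int_{X_t}S'(z)\Delta .
\end{equation}
Let $B_n=\{|u_n-v_n|>\delta\}$, $\hat B_m=\{|\hat u_m-\hat v_m|>\delta\}$ and $B=B_n\cup\hat B_m$. The measures of $B_n$ and $\hat B_m$ tend to $0$.

\textit{Outside $B$.} Where $S'(z)\ne0$ we have $z\ge\delta$, hence $|v_n-\hat v_m|\le z+2\delta\le3z$. By \eqref{mon}, \eqref{lip} and \eqref{S},
\[
-S'(z)\Delta\le S'(z)\,|a(v_n,\nabla\hat u_m)-a(\hat v_m,\nabla\hat u_m)|\,|\nabla z|\le3\eta\,(C_a|\nabla\hat u_m|^{p-1}+l)\,|\nabla z| .
\]
By H\"older's inequality, the right-hand side has integral at most $C\eta$ over $X$.

\textit{On $B$.} Expand $\Delta$ and apply \eqref{kn} to the two diagonal terms:
\[
-\Delta\le R_{n,m}:=k_n+\hat k_m+|A_n|\,|\nabla\hat u_m|+|\nabla u_n|\,|\hat A_m| .
\]
Inserting both bounds in \eqref{L1} and integrating in $t$, we obtain
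\begin{equation}\label{key}
\int_X(u_n-\hat u_m)^+\le C\eta+T\|S'\|_\infty\int_BR_{n,m} .
\end{equation}

\textit{The iterated limit.} We claim that $\lim_{n}\limsup_{m}\int_BR_{n,m}=0$. For $k_n+\hat k_m$, this follows from uniform integrability. Each of the other two terms has the form $b_nc_m$ with $b_n,c_m\ge0$. Here, for $r=p'$ or $r=p$, the sequence $(b_n)$ is bounded in $L^r(X)$ and $c_m\rightharpoonup c$ in $L^{r'}(X)$. For fixed $n$,
\[
\int_Bb_nc_m\le\int_{B_n}b_nc_m+\|\one_{\hat B_m}b_n\|_{L^r}\|c_m\|_{L^{r'}}
\xrightarrow[m\to\infty]{}\int_{B_n}b_nc\le\|b_n\|_{L^r}\|\one_{B_n}c\|_{L^{r'}} .
\]
The last quantity tends to $0$ as $n\to\infty$, which proves the claim.

The functional $w\mapsto\int_X(u_n-w)^+$ is convex and continuous on $\VV$, hence weakly lower semicontinuous. So \eqref{key} gives $\limsup_n\int_X(u_n-\hat u)^+\le C\eta$, and $\eta$ is arbitrary.
\end{proof}

\subsection{Uniqueness}
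\begin{prop}\label{unique}
Problem \eqref{P} has at most one solution.
\end{prop}
\begin{proof}
Let $(u,\rho)$ and $(\hat u,\hat\rho)$ be solutions, viewed as constant admissible sequences. The function $\langle-\rho,u-\psi\rangle$ is non-negative with zero integral, so it vanishes a.e. Since $u,\hat u\ge\psi$, we have
\[
0\le S_\eta(u-\hat u)\le\|S_\eta'\|_\infty(u-\psi).
\]
Hence $\langle\rho,S_\eta(u-\hat u)\rangle=0$, while $\langle-\hat\rho,S_\eta(u-\hat u)\rangle\ge0$. Thus \eqref{sign} holds, and $u\le\hat u$. By symmetry $u=\hat u$, and the equation then gives $\rho=\hat\rho$.
\end{proof}

\section{Existence $\&$ Lewy-Stampacchia's inequalities}\label{S4}

We return to the solutions of \eqref{Pn}. By Proposition \ref{approx}, along a subsequence, $(u_n,v_n,\rho_n)$ is admissible and
\[
u_n\rightharpoonup u\text{ in }\VV\text{ and in }L^2(X),\qquad A_n\rightharpoonup A\text{ in }L^{p'}(X)^d,\qquad\rho_n\rightharpoonup\rho\text{ in }\VV' .
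\]
The inequalities $0\le-\rho_n\le h^-$ pass to the weak limit. Hence $\rho$ satisfies \eqref{LS}.

\subsection{Strong convergence and the constraint}
\begin{lemma}\label{strong}
We have $u_n\to u$ in $L^1(X)$ and $u\ge\psi$.
\end{lemma}
\begin{proof}
We first compare the sequence with itself. By \eqref{product},
\[
\langle\rho_n-\rho_m,S_\eta(u_n-u_m)\rangle=\big\langle h^-,\,[\theta_m(u_m-\psi)-\theta_n(u_n-\psi)]\,S_\eta(u_n-u_m)\big\rangle .
\]
Let $n\ge1/\delta$, and consider a point where $u_n>u_m+\delta$. Either $u_m\le\psi$, and then $\theta_m(u_m-\psi)=1$; or $u_n-\psi>\delta\ge1/n$, and then $\theta_n(u_n-\psi)=0$. In both cases the square bracket is non-negative, so \eqref{sign} holds. Proposition \ref{comparison} and the weak convergence of $u_n$ now give
\[
\int_X|u_n-u|=2\int_X(u_n-u)^+-\int_X(u_n-u)\longrightarrow0 .
\]

Next we compare the constant sequence $(\psi,\psi,h)$ with $(u_m,v_m,\rho_m)$, as H$_6$ allows. Since $\theta_m(u_m-\psi)=1$ wherever $S_\eta(\psi-u_m)\ne0$,
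\[
\langle h-\rho_m,S_\eta(\psi-u_m)\rangle=\langle h^+,S_\eta(\psi-u_m)\rangle\ge0 .
\]
Proposition \ref{comparison} yields $(\psi-u)^+=0$.
\end{proof}

\subsection{Passage to the limit}
After a further extraction, $u_n\to u$ and $v_n\to u$ a.e. in $X$. By H$_3$, $G(u_n)$ is bounded in $L^2(X;\ell^2)$ and tends to $G(u)$ in $L^1(X;\ell^2)$. Hence it converges to $G(u)$ weakly in $L^2(X;\ell^2)$.

The maps $Y\mapsto\int_0^\cdot Y\,ds$ on $\VV'$ and $Z\mapsto\int_0^\cdot Z\,dW$ on $L^2(X;\ell^2)$ are bounded and linear with values in $L^1(\Omega_T;V')$, so they preserve weak convergence. Therefore $u$ is an It\^o process with
\begin{equation}\label{limit}
du-\Div A\,dt+\rho\,dt=f\,dt+G(u)\,dW,\qquad u(0)=u_0 .
\end{equation}
By Theorem \ref{classical}\,$i.)$, it is predictable and belongs to $L^2(\Omega;C([0,T];H))$. It remains to identify $A$ and to prove the complementarity condition.

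\begin{lemma}\label{minty}
We have $A=a(u,\nabla u)$ a.e. in $X$ and $\langle\rho,u-\psi\rangle=0$ a.e. in $\Omega_T$.
\end{lemma}
\begin{proof}
Let $\Lambda(t)=(T-t)e^{-C_\sigma t}$. Then $\Lambda>0$ on $[0,T)$, $\Lambda(T)=0$ and $\Lambda'\le-C_\sigma\Lambda$. Set
\[
\kappa:=\E\int_0^T\Lambda\,\langle-\rho,u-\psi\rangle\,dt .
\]
The integrand is non-negative, by \eqref{LS} and Lemma \ref{strong}.

\textit{Step 1: the penalty.} The function $j_n(r)=r\theta_n(r)$ is $1$-Lipschitz, vanishes at $0$ and satisfies $|j_n(r)|\le r^-+1/n$. So $j_n(u_n-\psi)$ is bounded in $\VV$ and, by Lemma \ref{strong}, tends to $0$ in $L^1(X)$. It therefore tends to $0$ weakly in $\VV$. By \eqref{product}, $\langle\rho_n,u_n\rangle=\langle\rho_n,\psi\rangle-\langle h^-,j_n(u_n-\psi)\rangle$, whence
\begin{equation}\label{pen}
\E\int_0^T\Lambda\langle\rho_n,u_n\rangle\,dt\longrightarrow\E\int_0^T\Lambda\langle\rho,\psi\rangle\,dt=\E\int_0^T\Lambda\langle\rho,u\rangle\,dt+\kappa .
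\end{equation}

\textit{Step 2: the energy.} Multiply the time derivative of \eqref{energy} by $\Lambda$ and integrate by parts. For every It\^o process \eqref{process}, this gives
\begin{equation}\label{weighted}
2\,\E\int_0^T\Lambda\langle Y,z\rangle\,dt=T\,\E\|z_0\|_H^2+\mathcal Q(z,Z),\qquad\mathcal Q(z,Z):=\int_X\big(\Lambda|Z|^2+\Lambda'z^2\big).
\end{equation}
The quadratic form $\mathcal Q$ is continuous on $L^2(X)\times L^2(X;\ell^2)$. The pair $(u_n-u,G(u_n)-G(u))$ tends weakly to $0$, and $\mathcal Q$ is non-positive on it by H$_3$ and $\Lambda'\le-C_\sigma\Lambda$. Expanding $\mathcal Q$ around $(u,G(u))$, we get $\limsup_n\mathcal Q(u_n,G(u_n))\le\mathcal Q(u,G(u))$. Now apply \eqref{weighted} to \eqref{Pn} and to \eqref{limit}. The terms with $f$ converge, and \eqref{pen} leaves
\begin{equation}\label{limsup}
\limsup_n\int_X\Lambda\,A_n\cdot\nabla u_n\le\int_X\Lambda\,A\cdot\nabla u-\kappa .
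\end{equation}

\textit{Step 3: Minty's trick.} Let $\Xi\in L^p(X)^d$ and $\chi_n=\one_{\{|v_n-u|\le1\}}$, so that $\chi_n\to1$ a.e. Using \eqref{mon} where $\chi_n=1$ and \eqref{kn} elsewhere, we find
\[
A_n\cdot\nabla u_n\ge A_n\cdot\chi_n\Xi+\chi_na(v_n,\Xi)\cdot(\nabla u_n-\Xi)-(1-\chi_n)k_n .
\]
By \eqref{growth} and dominated convergence, $\chi_na(v_n,\Xi)\to a(u,\Xi)$ in $L^{p'}(X)^d$ and $\chi_n\Xi\to\Xi$ in $L^p(X)^d$. By uniform integrability, $(1-\chi_n)k_n\to0$ in $L^1(X)$. We multiply by $\Lambda$, integrate and compare with \eqref{limsup}:
\[
0\le\kappa\le\int_X\Lambda\,(A-a(u,\Xi))\cdot(\nabla u-\Xi) .
\]
The choice $\Xi=\nabla u$ gives $\kappa=0$, so $\langle\rho,u-\psi\rangle=0$ a.e. Next take $\Xi=\nabla u-s\Theta$ with $\Theta\in L^p(X)^d$, divide by $s>0$ and let $s\to0$. This gives $\int_X\Lambda\,(A-a(u,\nabla u))\cdot\Theta\ge0$ for all $\Theta$, hence $A=a(u,\nabla u)$.
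\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The pair $(u,\rho)$ satisfies \eqref{LS}, as noted at the start of this section. By \eqref{limit} and Lemmas \ref{strong} and \ref{minty}, it is a solution in the sense of Definition \ref{def}. By Proposition \ref{unique}, it is the only one.
\end{proof}

\end{document}
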